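# Plurigenera of smooth families over projective and Kähler bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X\to Y$ be a log smooth family with $n$-dimensional fibre $F$, and let $k$ be the log Kodaira dimension of $Y$. We prove that asymptotically
$$P_m(X)\le \Big(1+\frac n{k+1}\Big)^kP_m(F)\,P_m(Y)$$
whenever the base is of log general type or has a good minimal model. The constant is at most $e^n$, and it is optimal for $k\le1$. The manifolds need not be algebraic. Combined with recent preprints on minimal models and subadditivity, this gives additivity of Kodaira dimension for all submersions of compact Kähler manifolds.

## 1. Results

A *log smooth family* $f:(X,\Delta)\to(Y,D)$ consists of:

- a compact connected Kähler manifold $Y$ of dimension $d\ge1$, with a reduced simple normal crossing (snc) divisor $D$;
- a compact connected manifold $X$ of dimension $n+d$ in Fujiki's class $\mathcal C$, with a $\mathbb Q$-divisor $\Delta$ having snc support and coefficients in $[0,1]$;
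- a surjective holomorphic map $f$ with connected fibres, such that $X$ and all strata of $\operatorname{Supp}\Delta$ are submersive over $Y\setminus D$.

Put $K=K_Y+D$ and $\Omega=\Omega^1_Y(\log D)$, and let $F$ be a very general fibre. The symbols $P_m$ and $\kappa$ denote the logarithmic plurigenera and Kodaira dimensions of $(X,\Delta)$, $(F,\Delta|_F)$ and $(Y,D)$. We always take $m\Delta$ integral, and limits run over multiples of a sufficiently divisible integer. The sheaf
$$\mathcal E_m=f_*\mathcal O_X(m(K_X+\Delta))$$
is torsion-free of rank $P_m(F)$, and $h^0(\mathcal E_m)=P_m(X)$. In particular, $\kappa(F)=-\infty$ implies $\kappa(X)=-\infty$.

### Previous results

Popa and Schnell [PS, Theorem A] considered smooth morphisms of projective manifolds with $\kappa(F)\ge0$. They proved that $\kappa(X)=\kappa(F)+d$ forces $Y$ to be of general type. Park [Pa] and Fujino–Fujisawa [FF] proved logarithmic versions. Campana [Ca] proved additivity when the fibres have semiample canonical bundle.

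The strongest result is in OpenAI's preprint [O1]. For $X,Y$ projective and $\Delta\supset f^{-1}(D)$ reduced, it gives
$$\kappa(X)\le\kappa(F)+\kappa(Y),$$
and also $P_m(X)\le P_m(F)$ when $\kappa(Y)=0$. Together with [O2], it settles Popa's additivity conjecture. It requires projectivity, and for $\kappa(Y)>0$ it compares only exponents of growth.

On the quantitative side, Viehweg–Zuo [VZ2] proved an Arakelov inequality for pluricanonical direct images over curves. Lu–Tan–Zuo [LTZ] bounded relative canonical volumes of semistable projective families. Over higher-dimensional bases their constant depends on $n$, $d$ and a further integer attached to the base. Kovács–Taji [KT] and Shentu [Sh] proved Arakelov inequalities over projective bases of any dimension. Shentu also bounded Iitaka volumes when the generic fibre has a good minimal model.

### New results

**Theorem A.** *Let $f$ be a log smooth family with $Y$ projective.*

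1. *If $\kappa(F)\ge0$, then*
$$\limsup_m\frac{P_m(X)}{P_m(F)\,m^d/d!}\le\Big(1+\frac n{d+1}\Big)^d\operatorname{vol}(K).$$
2. *If $K$ is not pseudo-effective, then $\kappa(X)=-\infty$.*

The theorem of Popa and Schnell says only that the right side in (1) is positive when the left side is. Part (2) was known for projective $X$ [Pa, FF].

For a smooth morphism of projective manifolds with $F$ and $Y$ of general type, Theorem A and Kawamata's lower bound [Ka] give
$$1\le\frac{\operatorname{vol}(K_X)}{\binom{n+d}{d}\operatorname{vol}(K_F)\operatorname{vol}(K_Y)}\le\Big(1+\frac n{d+1}\Big)^d\le e^n.$$
So volume is multiplicative up to a factor depending only on the fibre dimension. For $n=d=1$ the upper bound is the Bogomolov–Miyaoka–Yau inequality.

Call a modification $p:Y'\to Y$ *admissible* if $Y'$ is a Kähler manifold and $D'=p^{-1}(D)\cup\operatorname{Exc}(p)$ is an snc divisor. Say that $(Y,D)$ *has a good minimal model* if, for some admissible $p$, there is a modification $q:Y'\to\bar Y$ onto a normal compact Kähler space with
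$$K_{Y'}+D'\sim_{\mathbb Q}q^*\bar M+R.$$
Here $\bar M$ is semiample and $R$ is effective and $q$-exceptional. A good log minimal model in the usual sense provides these data.

**Theorem B.** *Let $f$ be a log smooth family with $\kappa(F)\ge0$. Suppose $(Y,D)$ has a good minimal model, and put $k=\kappa(Y)$. Then*
$$\limsup_m\frac{P_m(X)}{P_m(F)P_m(Y)}\le\Big(1+\frac n{k+1}\Big)^k.\tag{1}$$
*In particular, $\kappa(X)\le\kappa(F)+\kappa(Y)$.*

Theorems A and B use only published results. The next corollary also uses the following statements from recent preprints, whose proofs I have not checked.

- **(a)** If $f^{-1}(D)\subset\lfloor\Delta\rfloor$, then $\kappa(X)\ge\kappa(F)+\kappa(Y)$ [O2].
- **(b)** A projective log canonical pair with pseudo-effective log canonical class has a good minimal model [O3, O4].
- **(c)** A compact Kähler manifold with pseudo-effective canonical class has a good minimal model ([LR, Theorem 1.4], resting on [O2, O5]).
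- **(d)** Every other compact Kähler manifold is uniruled [Ou].

**Corollary C.** *Assume (a)–(d). Let $f$ be a log smooth family with $f^{-1}(D)\subset\lfloor\Delta\rfloor$, and suppose that $Y$ is projective or that $D=0$. Then*
$$\kappa(X)=\kappa(F)+\kappa(Y),$$
*and (1) holds whenever both terms on the right are nonnegative.*

This extends the additivity theorem of [O1] to non-algebraic total spaces and bases. It also adds a bound for the leading coefficient.

The main tool is a refined Arakelov inequality. Let $\alpha=\beta^{d-1}$ for a Kähler class $\beta$. If $Y$ is projective, $\alpha$ may also be any movable curve class. Put $\deg\mathcal A=c_1(\mathcal A)\cdot\alpha$ and
$$\nu_\alpha=\sup_{\mathcal A\subset\Omega}\frac{\deg\mathcal A}{\operatorname{rk}\mathcal A+1}.$$
The zero subsheaf is allowed, so $\nu_\alpha\ge0$.

**Theorem D.** *For every log smooth family and every coherent subsheaf $\mathcal W\subset\mathcal E_m(-mK)$,*
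$$\deg\mathcal W\le mn\,\nu_\alpha\operatorname{rk}\mathcal W.$$

If $Y$ is projective and $K$ is pseudo-effective, quotients of $\Omega$ have nonnegative degree [CP], so $\nu_\alpha\le K\cdot\alpha/2$. This recovers the classical constant $mn/2$, for which I claim no novelty (compare [VZ2, Sh]). The gain is the denominator $\operatorname{rk}\mathcal A+1$. For semistable $\Omega$ of nonnegative degree, $\nu_\alpha=K\cdot\alpha/(d+1)$. This is why our constants stay bounded as $d$ grows.

## 2. Tools

We use the following standard results.

**(T1)** Class $\mathcal C$ is closed under products, closed subspaces, modifications and finite covers. Every irreducible member has a modification that is a Kähler manifold. Log resolutions can be chosen to be isomorphisms over the snc locus.

**(T2)** For $\alpha$ as above, Harder–Narasimhan filtrations exist. Tensor products, symmetric powers and exterior powers of semistable sheaves are semistable modulo torsion [BS, GKP]. A semistable sheaf on $\mathbb P^k$ remains semistable on a general complete intersection curve of suitably large degrees [MR].

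**(T3)** Let $h$ be a proper submersion of relative dimension $N$ with Kähler total space. Give $\bigoplus_jR^jh_*\Omega_h^{N-j}$ the $L^2$ metric on harmonic forms. The Kodaira–Spencer operators $\theta_v$ commute, and the curvature in the direction $(v,\bar v)$ is $\theta_v^*\theta_v-\theta_v\theta_v^*$. This is [Gr], applied to each Lefschetz summand.

**(T4)** On a compact Kähler orbifold, let $dV$ be a smooth volume form and $\lambda\in\{0,1\}$. The equation
$$(\omega_0+dd^c\varphi)^d=e^{\lambda\varphi+c}dV,\qquad\sup\varphi=0,$$
has a smooth Kähler solution for a suitable constant $c$. For fixed $\omega_0$, the norm $\|\varphi\|_\infty$ is bounded in terms of the supremum of the density $(\omega_0+dd^c\varphi)^d/\omega_0^d$. This is due to Aubin and Yau; see [Fa] for orbifolds.

**(T5)** A projective klt pair with big log canonical class has a log canonical model [BCHM].

**Changing the base.** Let $p:Y'\to Y$ be admissible. Resolve the main component of $X\times_YY'$ without changing it over $Y'\setminus D'$. Give it the boundary consisting of the strict transform of $\Delta$ and all divisors exceptional over $X$. We can arrange that this boundary and the preimage of $D'$ have snc union. The result is a log smooth family over $(Y',D')$. Log canonical divisors change by effective exceptional divisors, so all three sequences of plurigenera are unchanged.

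A *big open set* is the complement of an analytic subset of codimension at least two.

**Lemma 1.** *Let $g:W\to Y$ be a surjective holomorphic map from a compact connected manifold. Let $T\subset Y$ be a reduced divisor and $\Gamma\supset g^{-1}(T)$ an snc divisor. Suppose that, over a big open set, $W$ and the strata of $\Gamma$ are submersive away from $T$. Then, over a smaller big open set, $g^*\Omega_Y^1(\log T)$ is a subbundle of $\Omega_W^1(\log\Gamma)$.*

*Proof.* Remove the singular locus of $T$ and all images of strata that have codimension at least two. For each stratum mapping onto a component of $T$, also remove the critical values of that map.

Take coordinates with $T=\{y_1=0\}$, and a point of $W$ above $T$. The functions $y_2,\dots,y_d$ have independent differentials on the smallest stratum through this point. The function $y_1$ is a unit times a monomial in the equations of $\Gamma$. Absorbing the unit, we obtain coordinates adapted to $\Gamma$ that include $y_2,\dots,y_d$ and satisfy
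$$y_1=z_1^{a_1}\cdots z_l^{a_l},\qquad l\ge1,\quad a_i\ge1.\tag{2}$$
So $dy_1/y_1,dy_2,\dots,dy_d$ are independent in $\Omega^1_W(\log\Gamma)$ at the point. Away from $T$ the assertion is the hypothesis. ∎

Write $\Omega_g^1$ for the quotient bundle and $\Omega_g^p$ for its exterior powers. Filtering by the number of differentials from the base gives exact sequences
$$0\to g^*\Omega_Y^1(\log T)\otimes\Omega_g^{p-1}\to\Omega_W^p(\log\Gamma)/\mathrm{Fil}^2\to\Omega_g^p\to0.\tag{3}$$

## 3. Proof of Theorem D

Steps 1–3 adapt Viehweg's fibre product trick, in Park's logarithmic form [Pa], and the cyclic cover construction of Viehweg–Zuo [VZ1]. Step 4 proves the usual negativity of Higgs subsheaves by a direct estimate that needs no projectivity. Step 5 produces the constant.

We may assume that $E=\operatorname{Supp}\Delta\cup f^{-1}(D)$ is snc. Replacing $\Delta$ by $E$ only enlarges $\mathcal E_m$. Put $\omega_f=\mathcal O_X(K_X+E-f^*K)$, which equals $\det\Omega_f^1$ over a big open set.

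Let $\mathcal W\subset f_*\omega_f^m$ have rank $r\ge1$, and put $L=\det\mathcal W$ and $\nu=\nu_\alpha$. We must show that $\deg L\le rmn\nu$.

### Step 1. Fibre products

Over $Y\setminus D$, form the $rm$-fold fibre product of $X$. Let $X'$ be a resolution of its closure in $X^{rm}$, with projections $p_i$. Choose it unchanged over $Y\setminus D$, and such that $E'=\bigcup p_i^{-1}(E)$ is snc. Then $f':(X',E')\to(Y,D)$ is a log smooth family of relative dimension $rmn$.

Over a big open set, pulling back logarithmic forms gives maps $p_i^*\Omega_f^1\to\Omega_{f'}^1$. Their wedge product is a map $\bigotimes p_i^*\omega_f\to\omega_{f'}$, which is an isomorphism away from $D$. Hence over a big open set there are generically injective maps
$$L^m\to(f_*\omega_f^m)^{\otimes rm}\to f'_*\omega_{f'}^m.$$
The composite extends to a map into the reflexive hull on all of $Y$. It therefore defines a nonzero meromorphic section $s$ of $(\omega_{f'}\otimes f'^*L^{-1})^m$, holomorphic over a big open set.

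### Step 2. Residues

Among $X'$ and the strata of $E'$ that dominate $Y$, choose a minimal one $W$ on which $s$ is not identically zero. Let $E_W$ be the divisor cut on $W$ by the components of $E'$ not containing it. Adjunction gives $(K_{X'}+E')|_W=K_W+E_W$. By minimality, $s|_W$ vanishes on every horizontal component of $E_W$.

Rename $(W,E_W)$ as $(X,E)$, and its map to $Y$ as $f$. The fibres may now be disconnected, which does not matter below. We have arranged that:

- $f$ has relative dimension $N\le rmn$, and Lemma 1 applies to $(X,E)\to(Y,D)$;
- $s$ is a nonzero meromorphic section of $B^m$, where $B=\omega_f\otimes f^*L^{-1}$;
- over a big open set, $s$ is holomorphic and vanishes on the horizontal part of $E$.

It suffices to prove $\deg L\le N\nu$.

### Step 3. The Higgs sheaf

Extract an $m$-th root of $s$, take an irreducible component, and apply (T1). This gives a compact Kähler manifold $Z$, a generically finite surjection $\psi:Z\to X$, and a meromorphic section $\tau$ of $\psi^*B$ with $\tau^m=\psi^*s$.

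Put $h=f\psi$. Let $T$ be the union of $D$ and the divisorial part of the set of critical values of $h$. After blowing up over $T$, the divisor $\Gamma=h^{-1}(T)$ is snc. Choose a big open set $Y_0$ over which $s$ is holomorphic and Lemma 1 holds for both $f$ and $h$. Put $Y^\circ=Y_0\setminus T$.

Over $Y_0$, pullback followed by multiplication by $\tau$ defines maps
$$\psi^*\big(\Omega_X^p(\log E)\otimes B^{-1}\big)\to\Omega_Z^p(\log\Gamma).\tag{4}$$
It is enough to check this at a general point of each prime divisor $Q\subset\psi^{-1}(E)$. There a pulled-back form has at most a logarithmic pole, which is allowed if $Q\subset\Gamma$. Otherwise $\psi(Q)$ lies in a horizontal component of $E$, so $\tau$ vanishes on $Q$ and cancels the pole.

On $Y_0$ put
$$\mathcal B_j=R^jf_*(\Omega_f^{N-j}\otimes B^{-1}),\qquad\mathcal H_j=R^jh_*\Omega_h^{N-j}/\text{torsion}.$$
The sequences (3) give connecting maps
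$$\rho:\mathcal B_j\to\mathcal B_{j+1}\otimes\Omega,\qquad\theta:\mathcal H_j\to\mathcal H_{j+1}\otimes\Omega_Y^1(\log T).$$
On $Y^\circ$, $\theta$ is the operator of (T3). The maps (4) form a morphism between the sequences (3). They therefore induce maps $\gamma_j:\mathcal B_j\to\mathcal H_j$ intertwining $\rho$ and $\theta$. We have $L\subset f_*f^*L=\mathcal B_0$. Moreover $\gamma_0|_L\ne0$, because $\tau\ne0$ and $\psi$ is generically étale.

Let $\mathcal T=\Omega^*$. For local sections $e$ of $L$ and $v_i$ of $\mathcal T$, we have on $Y^\circ$
$$\theta_{v_1}\cdots\theta_{v_j}\gamma_0(e)=\gamma_j(\rho_{v_1}\cdots\rho_{v_j}e).$$
The left side is symmetric in the $v_i$. The right side is holomorphic on $Y_0$, even though the $v_i$ need not be tangent to all of $T$. We obtain maps
$$L\otimes\operatorname{Sym}^j\mathcal T\to\mathcal H_j\quad\text{on }Y_0.$$
Let $\mathcal G_j$ be their images. The kernels are saturated, so they extend coherently to $Y$ by Levi's extension theorem. Thus each $\mathcal G_j$ extends to a torsion-free quotient of $L\otimes\operatorname{Sym}^j\mathcal T$ on $Y$. The sheaf $\mathcal G=\bigoplus_{j=0}^N\mathcal G_j$ is nonzero, and it is $\theta$-stable on $Y^\circ$.

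### Step 4. The class $-c_1(\mathcal G)$ is pseudo-effective

Shrink $Y_0$ so that $\mathcal G$ is locally free on it. We first show that a local section $\sigma$ of $\mathcal H_j$ near a point of $T\cap Y_0$ satisfies
$$\|\sigma(y)\|^2\le C\,\big|\log|y_1|\big|^N.\tag{5}$$

Represent $\sigma$ by a smooth $\bar\partial$-closed $(0,j)$-form $u$ with values in $\Omega_h^{N-j}$, defined over a neighbourhood of the point. Harmonic representatives minimise the $L^2$ norm, so
$$\|\sigma(y)\|^2\le C\int_{Z_y}|u|^2\,\omega^N.$$
Here $\omega$ is the Kähler form of $Z$, and all forms are restricted to the fibre $Z_y$.

Cover the nearby fibres by finitely many unit polydiscs with coordinates as in (2). On each, put
$$\omega_{\log}=\sum_{i\le l}\sqrt{-1}\,\frac{dz_i\wedge d\bar z_i}{|z_i|^2}+\sum_{i>l}\sqrt{-1}\,dz_i\wedge d\bar z_i.$$
The form $u$ is a sum, with bounded coefficients, of forms $\xi\wedge\bar\eta$. Here $\xi$ is a product of $N-j$ of the forms $dz_i/z_i$ ($i\le l$) and $dz_i$ ($i>l$), and $\eta$ is a product of $j$ forms $dz_i$. Since $|\eta|$ is bounded and $\omega\le C\omega_{\log}$, on $Z_y$ we have
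$$|\xi\wedge\bar\eta|^2\omega^N\le C|\xi|^2\omega^N=C'(\sqrt{-1})^{(N-j)^2}\xi\wedge\bar\xi\wedge\omega^j\le C''\omega_{\log}^N.$$
On the fibre, (2) gives $|y_1|\le|z_i|<1$ for $i\le l$. It also expresses $dz_1/z_1$ as a constant combination of the other $dz_i/z_i$, and shows that forgetting $z_1$ is at most $a_1$-to-one. So the integral of $\omega_{\log}^N$ is $O(|\log|y_1||^{l-1})$. As $l-1\le N$, this proves (5).

Now consider a point of $Y^\circ$ where $\mathcal G$ is a subbundle of $\bigoplus\mathcal H_j$, with orthogonal projection $\Pi$. Since $\mathcal G$ is $\theta$-stable, we have in Hilbert–Schmidt norms
$$\operatorname{tr}\big(\Pi(\theta_v^*\theta_v-\theta_v\theta_v^*)\big)=\|\Pi\theta_v\Pi\|^2-\|\Pi\theta_v\|^2\le0.$$
Curvature decreases in subbundles. Hence $\log\|g\|$ is plurisubharmonic on $Y^\circ$ for each local generator $g$ of $\det\mathcal G$.

By (5), for every $\varepsilon>0$ the function $\log\|g\|+\varepsilon\log|y_1|$ tends to $-\infty$ along $T\cap Y_0$. The maximum principle on discs transverse to $T$ bounds it above independently of $\varepsilon$. So $\log\|g\|$ is locally bounded above and extends plurisubharmonically to $Y_0$. It then extends across the remaining set of codimension at least two.

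These functions are the weights of a semipositively curved singular metric on $(\det\mathcal G)^{-1}$. In particular,
$$\deg\mathcal G\le0.\tag{6}$$

### Step 5. Counting monomials

Let $\mu_1,\dots,\mu_d$ be the Harder–Narasimhan slopes of $\Omega$, repeated according to rank. At a general point $y$, choose a basis $x_1,\dots,x_d$ of the fibre of $\mathcal T$ adapted to its Harder–Narasimhan filtration, with $x_i$ belonging to the factor of slope $-\mu_i$. Give the monomial $x^a$ the weight $w(a)=\sum a_i\mu_i$.

The induced filtration of $\operatorname{Sym}^j\mathcal T$ increases with the weight. At $y$, its step of weight $w$ is spanned by the monomials of weight at most $w$. By (T2), its graded piece of weight $w$ is semistable of slope $-w$ on a big open set. So the corresponding graded piece of the image filtration on $\mathcal G_j$ has degree at least $\deg L-w$ times its rank.

The fibre of $\mathcal G\otimes L^{-1}$ at $y$ is $\mathbb C[x_1,\dots,x_d]/I$, where $I$ is the annihilator of $\gamma_0(L)$. This is a proper homogeneous ideal containing all monomials of degree greater than $N$.

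Order the monomials of each degree by weight, breaking ties lexicographically. Let $\Sigma$ be the set of exponents $a$ for which $x^a$ is not congruent modulo $I$ to a linear combination of smaller monomials. The monomials in $\Sigma$ form a basis of the quotient adapted to the image filtration. Thus (6) gives
$$0\ge\sum_{a\in\Sigma}(\deg L-w(a)).$$
Writing $b_i$ for the average of $a_i$ over $\Sigma$, we get
$$\deg L\le\sum_ib_i\mu_i.\tag{7}$$

The order is compatible with multiplication, so $\Sigma$ is closed under decreasing a coordinate. Fix $i$ and all coordinates other than $a_i$, and let $t$ be their sum. If such exponents occur in $\Sigma$, then $a_i$ runs through an interval $0,\dots,c$ with $c+t\le N$. On this interval, the average of $a_i+\sum_ja_j=2a_i+t$ is $c+t$. With $b=\sum b_j$, it follows that
$$0\le b_i\le N-b\quad\text{for every }i.$$

Next apply the definition of $\nu$ to the Harder–Narasimhan subsheaf of $\Omega$ collecting the slopes greater than $\nu$. This gives $\sum_i\max(\mu_i-\nu,0)\le\nu$. Combining these two estimates with (7),
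$$\deg L\le\nu b+\sum_ib_i\max(\mu_i-\nu,0)\le\nu b+(N-b)\nu=N\nu.$$
This proves Theorem D. ∎

## 4. Subsheaves of the logarithmic cotangent bundle

The idea of combining Arakelov inequalities with Yau's theorem appears in [VZ3]. The next lemma follows the method of Enoki [En] and Guenancia [Gu].

**Lemma 2.** *Let $\beta$ be a Kähler class, $\gamma$ a nef class, $R$ an effective $\mathbb Q$-divisor and $\lambda\in\{0,1\}$. Suppose $\eta=\lambda\beta+\gamma+R-K$ is nef. Then every subsheaf $\mathcal A\subset\Omega$ of rank $r$ satisfies*
$$c_1(\mathcal A)\cdot\beta^{d-1}\le\frac{\lambda r}d\beta^d+(\gamma+R)\cdot\beta^{d-1}.$$

*Proof.* By adding a small multiple of $\beta$ to $\gamma$ and passing to the limit afterwards, we may assume that $\gamma$ and $\eta$ are Kähler.

Let $\mathcal Y$ be the orbifold obtained by taking $\ell$-th roots of the local equations of the components of $D$. Its canonical class is $K-D/\ell$. Its cotangent bundle contains $\mathcal A(-D/\ell)$, since $y=w^\ell$ gives $w\,dy/y=\ell\,dw$. Every Kähler class on $Y$ contains an orbifold Kähler form: add a small multiple of $\sum dd^c|s_i|^{2/\ell}$, where the $s_i$ define the components of $D$. For large $\ell$, fix orbifold Kähler forms
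$$\omega_0\in\beta,\qquad\gamma_0\in\gamma,\qquad\eta_0\in\eta+D/\ell.$$

Choose an integer $b\ge1$ with $bR$ integral, a section $s$ with divisor $bR$, and a smooth metric with $|s|\le1$ and Chern form $b\rho$. For $0<\varepsilon<1$ put
$$u=\tfrac1b\log|s|^2,\qquad u_\varepsilon=\tfrac1b\log(|s|^2+\varepsilon),\qquad\chi_\varepsilon=\frac\varepsilon{|s|^2+\varepsilon}.$$
Convexity of $x\mapsto\log(e^x+\varepsilon)$ gives
$$\rho_\varepsilon:=\rho+dd^cu_\varepsilon\ge\chi_\varepsilon\rho\ge-C\chi_\varepsilon\omega_0.$$

Choose a volume form with $dd^c\log dV=\lambda\omega_0+\gamma_0+\rho-\eta_0$. By (T4), there are Kähler forms $\omega_\varepsilon=\omega_0+dd^c\varphi_\varepsilon$ with
$$\omega_\varepsilon^d=e^{\lambda\varphi_\varepsilon+u_\varepsilon+c_\varepsilon}dV,\qquad\sup\varphi_\varepsilon=0.$$
With Ric normalised to represent $c_1$, they satisfy
$$-\operatorname{Ric}\omega_\varepsilon\le\lambda\omega_\varepsilon+\Xi_\varepsilon,\qquad\Xi_\varepsilon:=\gamma_0+\rho_\varepsilon+C\chi_\varepsilon\omega_0\ge0.$$

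The mean curvature of the cotangent bundle of a Kähler metric is minus its Ricci endomorphism. The trace of a semipositive form on a subspace is at most its full trace. The Chern–Weil inequality for subsheaves therefore gives
$$\Big(c_1(\mathcal A)-\frac r\ell D\Big)\cdot\beta^{d-1}\le\frac{\lambda r}d\beta^d+(\gamma+R)\cdot\beta^{d-1}+C\int\chi_\varepsilon\,\omega_0\wedge\omega_\varepsilon^{d-1}.\tag{8}$$

We show that the last integral tends to zero. The $\varphi_\varepsilon$ are bounded in $L^1$, and $u_\varepsilon\ge u\in L^1$. So Jensen's inequality bounds $c_\varepsilon$ above. The densities are then uniformly bounded, and (T4) bounds $\|\varphi_\varepsilon\|_\infty$. The Chern–Levine–Nirenberg inequality now gives
$$\int|u|\,\omega_0\wedge\omega_\varepsilon^{d-1}\le C'$$
independently of $\varepsilon$. Thus $\{|s|^2<\sqrt\varepsilon\}$ has mass $O(1/|\log\varepsilon|)$ for the measure $\omega_0\wedge\omega_\varepsilon^{d-1}$, whose total mass is $\beta^d$. Outside this set, $\chi_\varepsilon\le\sqrt\varepsilon$. Hence the integral tends to zero.

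Let $\varepsilon\to0$ and then $\ell\to\infty$ in (8). ∎

## 5. Counting sections

We need an estimate of Le Potier–Simpson type that is linear in the rank. For $\mathbb P^2$, compare [CHR].

**Lemma 3.** *Let $\mathcal V$ be a torsion-free sheaf of rank $r$ on $\mathbb P^k$, with $k\ge1$. If $\mu_{\max}(\mathcal V)\le t$ for an integer $t\ge0$, then $h^0(\mathcal V)\le r\binom{t+k}k$.*

*Proof.* Put $h=h^0(\mathcal V)$. On the big open set where $\mathcal V$ is locally free, filter $H^0(\mathcal V)\otimes\mathcal O$ by the kernels of the jet evaluation maps. This filtration is finite, and its $j$-th graded piece embeds in $\mathcal V\otimes\operatorname{Sym}^j\Omega^1_{\mathbb P^k}$. That piece has rank $r_j\le r\binom{j+k-1}{k-1}$.

Since $\Omega^1_{\mathbb P^k}$ is semistable, (T2) bounds the degree of the piece by $r_j(t-j\frac{k+1}k)$. The degrees sum to zero, so $\sum jr_j\le\frac k{k+1}th$. Therefore
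$$\frac{t+k+1}{k+1}h\le\sum_j(t+1-j)r_j\le r\sum_{j=0}^t(t+1-j)\binom{j+k-1}{k-1}=r\binom{t+k+1}{k+1}.$$
Dividing by $\frac{t+k+1}{k+1}$ gives the claim. ∎

**Proposition 4.** *Let $f$ be a log smooth family. Suppose we are given:*

- *a modification $q:Y\to\bar Y$ onto a normal compact Kähler space;*
- *a surjective morphism $\pi:Y\to\mathbb P^k$ factoring through $q$, whose general fibre has $e$ components;*
- *an integer $a\ge1$ and an effective $q$-exceptional $\mathbb Q$-divisor $R$ such that $M+R-K$ is nef, where $M=\frac1a\pi^*\mathcal O(1)$.*

*Put $c=1+\frac n{k+1}$. Then for every $m$,*
$$P_m(X)\le e\,P_m(F)\binom{\lceil cm/a\rceil+k}k.$$

*Proof.* Let $A$ be the pullback of a Kähler class on $\bar Y$. For $t\ge0$ put
$$\beta_t=M+tA,\qquad\delta_t=M\cdot\beta_t^{d-1}.$$
Since $R$ is exceptional, $R\cdot\beta_t^{d-1}=0$. Hence $K\cdot\beta_t^{d-1}\le\delta_t$.

Add a small Kähler class to $\beta_t$. Apply Theorem D, and bound $\nu$ using Lemma 2 with both $(\lambda,\gamma)=(1,0)$ and $(\lambda,\gamma)=(0,M)$. Then let the added class tend to zero. For every nonzero subsheaf $\mathcal I\subset\mathcal E_m$ we obtain
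$$\frac{c_1(\mathcal I)\cdot\beta_t^{d-1}}{m\operatorname{rk}\mathcal I}\le K\cdot\beta_t^{d-1}+n\max_{1\le r\le d}\frac{\min\{r\beta_t^d/d,\ \delta_t\}}{r+1}.\tag{9}$$

**The case $k=0$.** Here $M=0$, so (9) gives $c_1(\mathcal I)\cdot A^{d-1}\le0$. We may assume $P_m(X)>0$. Let $\mathcal I$ be generated by the global sections of $\mathcal E_m$, and choose sections $s_1,\dots,s_r$ forming a basis of $\mathcal I$ at a general point.

Every global section is $\sum g_is_i$ with meromorphic $g_i$. Both $\sigma=s_1\wedge\dots\wedge s_r$ and $g_i\sigma$ are holomorphic sections of $\det\mathcal I$. If some $g_i$ were nonconstant, a nonzero combination of these two would vanish at a point outside $\operatorname{Exc}(q)$. This would give $c_1(\mathcal I)\cdot A^{d-1}>0$. So all $g_i$ are constant, and $P_m(X)=r\le P_m(F)$.

**The case $k\ge1$.** We may assume that $\mathcal V=\pi_*\mathcal E_m$ is nonzero. By Lemma 3, it suffices to prove
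$$\operatorname{rk}\mathcal V\le eP_m(F),\qquad\mu_{\max}(\mathcal V)\le cm/a.\tag{10}$$

*The rank.* The bound is clear if $k=d$. Otherwise let $G$ be a component of a general fibre of $\pi$. By generic smoothness, $f$ restricts to a log smooth family over $(G,D|_G)$.

The set $q(\operatorname{Exc}(q))$ has codimension at least two, and so does its intersection with a general fibre of $\bar Y\to\mathbb P^k$. Thus $G$ is a modification of the normalisation of $q(G)$, and $R|_G$ is exceptional. Also $(R-K)|_G$ is nef. The case $k=0$ gives $P_m(f^{-1}G)\le P_m(F)$. Summing over the $e$ components proves the rank bound.

*The slope.* We have $M^{k+1}=0$ and $w:=M^kA^{d-k}>0$. As $t\to0$,
$$\beta_t^d=\binom dkw\,t^{d-k}(1+O(t)),\qquad\delta_t=\binom{d-1}{k-1}w\,t^{d-k}(1+O(t)).$$
So $\beta_t^d/d=(\delta_t/k)(1+O(t))$. The maximum over $r$ of $\min(r/k,1)/(r+1)$ is $1/(k+1)$. Therefore (9) gives
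$$c_1(\mathcal I)\cdot\beta_t^{d-1}\le cm\operatorname{rk}\mathcal I\cdot\delta_t\,(1+O(t)).\tag{11}$$

Let $\mathcal U\subset\mathcal V$ be the maximal destabilising subsheaf, of slope $\mu$. Let $\mathcal I$ be the image of the nonzero map $\pi^*\mathcal U\to\mathcal E_m$, and put $r=\operatorname{rk}\mathcal I$. There is a generically surjective map $\pi^*\bigwedge^r\mathcal U\to\det\mathcal I$. Its source is trivial on a general fibre of $\pi$, so
$$c_1(\mathcal I)\cdot M^kA^{d-k-1}\ge0\qquad\text{if }k<d.\tag{12}$$

Next take a general complete intersection curve $C\subset\mathbb P^k$ on which $\mathcal U$ is locally free and semistable. For $k=1$, take $C=\mathbb P^1$. Let $g$ be its genus. For divisible $j$, the bundle
$$\operatorname{Sym}^j\big(\textstyle\bigwedge^r\mathcal U|_C\big)\otimes\mathcal O_C(2g-jr\mu)$$
is semistable of slope at least $2g$, hence globally generated. Consequently $(\det\mathcal I)^j\otimes\pi^*\mathcal O(2g-jr\mu)$ has a nonzero section on every component of $\pi^{-1}(C)$. Intersecting with $A^{d-k}$ and letting $j\to\infty$ gives
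$$c_1(\mathcal I)\cdot M^{k-1}A^{d-k}\ge r\mu aw.\tag{13}$$

Expanding $\beta_t^{d-1}$ and using (12) and (13), we find
$$c_1(\mathcal I)\cdot\beta_t^{d-1}\ge r\mu a\,\delta_t-O(t^{d-k+1}).$$
Compare this with (11), divide by $r\delta_t$, and let $t\to0$. This gives $\mu a\le cm$ and proves (10). ∎

## 6. Proofs of the main results

**Proof of Theorem A.** Fix an ample divisor $H$, and let $\varepsilon_0=\inf\{\varepsilon\ge0:K+\varepsilon H\text{ is big}\}$. Take a rational $\varepsilon>\varepsilon_0$.

For small rational $\delta>0$, the divisor $\delta D+\varepsilon H$ is ample. Hence $K+\varepsilon H$ is $\mathbb Q$-linearly equivalent to the log canonical divisor of a klt pair. Let $\bar Y$ be its log canonical model (T5). Choose a projective admissible modification $p:Y'\to Y$ with a morphism $q:Y'\to\bar Y$. Every $p$-exceptional divisor is $q$-exceptional, so $K'=K_{Y'}+D'$ satisfies
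$$K'+\varepsilon p^*H\sim_{\mathbb Q}M+R.$$
Here $M$ is the pullback of an ample $\mathbb Q$-divisor on $\bar Y$, the divisor $R\ge0$ is $q$-exceptional, and $M^d=v:=\operatorname{vol}(K+\varepsilon H)$.

A finite map $\bar Y\to\mathbb P^d$, defined by sections of a very ample multiple, gives the data of Proposition 4 over $Y'$, with $k=d$ and $e=a^dv$. With $c=1+\frac n{d+1}$, we get
$$\limsup_m\frac{P_m(X)}{P_m(F)m^d/d!}\le c^d\operatorname{vol}(K+\varepsilon H).$$
Let $\varepsilon\downarrow\varepsilon_0$. By continuity, the volume tends to $\operatorname{vol}(K)$ if $\varepsilon_0=0$, and to $0=\operatorname{vol}(K)$ otherwise. This proves part (1).

For part (2), suppose $\varepsilon_0>0$ and $P_m(X)>0$. Apply (9) on $Y'$ with $\mathcal I\cong\mathcal O$ and $t=0$, followed by the Khovanskii–Teissier inequality:
$$0\le K'\cdot M^{d-1}+\frac n{d+1}v=cv-\varepsilon\,p^*H\cdot M^{d-1}\le cv-\varepsilon(H^d)^{1/d}v^{(d-1)/d}.$$
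Thus $v\ge(\varepsilon_0/c)^dH^d$. This contradicts $v\to0$ as $\varepsilon\downarrow\varepsilon_0$. ∎

**Proof of Theorem B.** After an admissible modification, $K\sim_{\mathbb Q}q^*\bar M+R$. Choose $a$ such that $|a\bar M|$ is base point free, and project its image finitely onto $\mathbb P^k$. This gives the data of Proposition 4. For divisible $m$,
$$P_m(Y)=h^0\big(\mathbb P^k,\pi_*\mathcal O_Y\otimes\mathcal O(m/a)\big)\sim e\,\frac{(m/a)^k}{k!}.$$
Dividing the bound of Proposition 4 by $P_m(F)P_m(Y)$ gives (1). ∎

**Proof of Corollary C.** We may assume $\kappa(F)\ge0$. By (a), only the upper bounds are needed. If $K$ is pseudo-effective, they follow from Theorem B together with (b) or (c). If $K$ is not pseudo-effective and $Y$ is projective, use Theorem A(2).

In the remaining case $D=0$, and $Y$ is uniruled by (d). Suppose $0\ne s\in H^0(X,m(K_X+\Delta))$. Choose a free rational curve $u:\mathbb P^1\to Y$ through a point over which $s$ is not identically zero. Then $\deg u^*K_Y<0$.

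The pulled-back family is log smooth over $(\mathbb P^1,0)$. The section $s$ embeds the positive line bundle $u^*\mathcal O(-mK_Y)$ in its relative log pluricanonical direct image. Since $\nu=0$ on $(\mathbb P^1,0)$, this contradicts Theorem D. So $\kappa(X)=-\infty$. ∎

## 7. Sharpness

For $k=0$, products give equality in (1).

For $k=1$, take the Hesse pencil $g:S\to\mathbb P^1$, and let $D$ be its four singular values. Its fibres are reduced with normal crossings, $\deg K=2$, and $\omega_{S/\mathbb P^1}=g^*\mathcal O(1)$. Let $X$ resolve the $n$-fold fibre product, with $\Delta$ the reduced preimage of $D$. Step 1 of Section 3 gives $\mathcal O(m(n+2))\subset\mathcal E_m$. Hence
$$P_m(X)\ge m(n+2)+1,\qquad P_m(F)=1,\qquad P_m(Y)=2m+1.$$
So the constant $1+n/2$ is attained. Multiplying source and base by an abelian variety gives equality in Theorem B for $k=1$, and in Theorem D, for all $n$ and $d$.

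Products of $k$ such families, of relative dimensions $n_1,\dots,n_k$, give the ratio $\prod(1+n_i/2)$. For fixed $k$, the order of growth $n^k$ in (1) is therefore correct. The best constant valid for all $k$ lies between $(3/2)^n$ and $e^n$. I do not know the exact optimal constant for $k\ge2$.
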